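\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\w}{\mathbf{w}}

\begin{document}
\title{Birkhoff--von Neumann Decompositions\\ of Almost Minimum Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A doubly stochastic matrix $X$ of order $n$ is a convex combination of permutation matrices, usually in many ways. We study the problem of finding a combination whose coefficients have \emph{minimum entropy}. Up to two bits, this minimum is the expected number of fair coin flips needed to draw a random permutation with marginals $X$. The problem contains minimum-entropy coupling as a special case.

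We determine its additive approximability up to a lower-order term. We give a deterministic polynomial-time algorithm whose error is at most $\log\log n+6$ bits. We also prove that, unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm has error at most $\log\log n-\log\log\log n-12$. Thus no constant error is achievable, in contrast with the case of couplings.

The algorithm extends to every polytope with a totally unimodular description, and hence to path decompositions of flows and to lotteries with quotas.
\end{abstract}

\section{Introduction and Motivations}
Realizing a fractional assignment by a lottery over integral ones is a classical task. Birkhoff \cite{Bir} and von Neumann \cite{vN} proved that it can always be done: for every doubly stochastic $n\times n$ matrix $X$ there is a random permutation $\pi$ with $\Pr[\pi(a)=b]=X_{ab}$ for all $a,b$. Their theorem underlies random allocation mechanisms in economics \cite{HZ,BCKM} and the scheduling of crossbar switches \cite{CCH}. The matrix does not determine the law of $\pi$, and one is left with the question of which law to use.

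Here we look for the law of \emph{minimum Shannon entropy}, and we denote this minimum by $\OPT(X)$. The quantity has a direct operational meaning. By a theorem of Knuth and Yao \cite{KY}, a distribution of entropy $H$ can be sampled exactly with fewer than $H+2$ fair bits on average, and cannot be sampled with fewer than $H$. Hence $\OPT(X)$ measures the randomness needed to implement $X$. It also measures the number of bits needed to announce the outcome of the lottery to parties who know its law. In switching, the entropy of the decomposition governs how smooth a schedule built on it can be \cite{Lee}.

Earlier algorithmic work on these decompositions has concentrated on the \emph{number} of permutations. Minimizing it is NP-hard \cite{DU}. Kulkarni, Lee and Singh \cite{KLS} treat the case in which the optimal number is constant, and Hartman et al.\ \cite{HHKRS} show how to cover most of a flow with few paths. These results do not control the entropy, since a decomposition of low entropy may have a great many light terms.

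For the entropy, one special case is well understood. Given distributions $p^{(1)},\dots,p^{(k)}$, let $X$ be block diagonal, its $i$-th block being the circulant matrix with first row $p^{(i)}$. A decomposition of $X$, read on the first rows of the blocks, gives a coupling of the $p^{(i)}$. Conversely, a coupling gives a decomposition by cyclic shifts. So $\OPT(X)$ is the minimum entropy of a coupling, which is NP-hard to compute \cite{KSS}. Cicalese, Gargano and Vaccaro \cite{CGV} approximated it within $1$ bit for $k=2$ and within $\lceil\log k\rceil$ bits in general, by splitting the masses of a greatest lower bound in the majorization order. Li \cite{Li} obtained $2$ bits for every $k$, Compton et al.\ \cite{CKQGK} obtained $1.22$ bits, and Wang \cite{Wang} recently obtained any fixed positive error.

These algorithms use the fact that the blocks can be served independently. The rows of a general matrix compete for the columns, and the majorization bound can then be too small by almost $\log n$ (Example~\ref{ex:gap}). For general $X$ we know of no earlier guarantee beyond the trivial one of order $\log n$, and of no result that excludes a constant error. We show that the right answer is $(1+o(1))\log\log n$. Section~\ref{sec:alg} gives an algorithm with error $\log\log n+6$, and Section~\ref{sec:tu} extends it to other polytopes. Section~\ref{sec:hard} proves that error $\log\log n-\log\log\log n-12$ is NP-hard to achieve. We do not close the remaining gap of $\log\log\log n+O(1)$.

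Several ingredients come from earlier work. The scheme of bounding the entropy from below and then cutting the masses of the bound into pieces that can be realized is that of \cite{CGV,Li}. Our lower bound compares the weight of a term with the entries that contain it, as the information-spectrum converse of Shkel and Yadav \cite{SY} does for couplings. Forbidding an item on resources that are too small, and summing rounding errors over powers of two, are techniques from scheduling and unsplittable flow \cite{LST,Sku}. In the hardness proof one flow checks another by competing with it for an arc, as in the reductions for two-commodity flow \cite{EIS,Itai}.

\section{Mathematical Preliminaries}
Logarithms are in base $2$. A \emph{line} of a matrix is a row or a column. Inequalities and ceilings of matrices are taken entrywise. Input matrices are rational, and $n\ge2$.

\begin{definition}
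A \emph{decomposition} of a doubly stochastic matrix $X$ is an expression $X=\sum_i w_i\Pi_i$, where the $w_i$ are positive and the $\Pi_i$ are permutation matrices. The pairs $(w_i,\Pi_i)$ are its \emph{terms}. Its entropy is $H(\w)=\sum_i w_i\log(1/w_i)$, and $\OPT(X)$ is the minimum entropy of a decomposition of $X$.
\end{definition}

We allow a permutation to occur in several terms. Merging such terms does not increase the entropy, so this does not affect $\OPT(X)$. A term \emph{uses} the position $e$ if $\Pi_i(e)=1$. We shall often need the following observation:
\begin{equation}\label{eq:basic}
\text{a term that uses } e \text{ has weight } w_i\le X_e .
\end{equation}

We recall two standard facts (see, e.g., \cite{Sch}). The first follows from the integrality of network flows and K\H{o}nig's edge-coloring theorem. The second is Birkhoff's procedure, which makes at least one entry vanish at each step.

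\begin{fact}\label{fact:round}
Let $Y\ge0$ be a rational matrix whose line sums all equal a positive integer $m$. In time polynomial in $m$ and in the size of $Y$, one can find permutation matrices $\Pi_1,\dots,\Pi_m$ with $\Pi_1+\dots+\Pi_m\le\lceil Y\rceil$. If $Y$ is integral, equality holds.
\end{fact}

\begin{fact}\label{fact:birk}
Let $R\ge0$ be a rational matrix with at most $d$ positive entries, whose line sums all equal $\rho>0$. In polynomial time one can write $R$ as a positive combination of at most $d$ permutation matrices. The coefficients sum to $\rho$.
\end{fact}

Each line of $X$ is obtained by grouping the weights of any decomposition of $X$. By \cite{CGV}, it follows that $\OPT(X)$ is at least the entropy of the greatest lower bound of the lines in the majorization lattice \cite{CV}. This bound is too weak for our purposes.

\begin{example}\label{ex:gap}
Let $G$ have rows $0,\dots,m$ and columns $1,\dots,m$. Its only nonzero entries are $G_{i-1,i}=\frac{m+1-i}{m+1}$ and $G_{i,i}=\frac{i}{m+1}$, for $i=1,\dots,m$. Its columns sum to $1$ and its rows to $\frac m{m+1}$, so
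$$X=\begin{pmatrix}G&\frac1{m+1}I\\0&G^{T}\end{pmatrix}$$
is doubly stochastic of order $n=2m+1$. Every line has at most three positive entries and therefore majorizes $(\frac13,\frac13,\frac13)$. So does the greatest lower bound of the lines, whose entropy is thus at most $\log3$. However, $G$ has more rows than columns, so every term of a decomposition uses an entry of the block $\frac1{m+1}I$. By (\ref{eq:basic}), $\OPT(X)\ge\log(m+1)\ge\log n-1$.
\end{example}

We need a bound that considers all lines together. Let $d$ be the number of positive entries of $X$, and let $J=\lceil\log d\rceil\ge1$.

\begin{definition}\label{def:lp}
The \emph{level} of a position $e$ with $X_e>0$ is
$$\lev(e)=\min\{J,\lfloor\log(1/X_e)\rfloor\}.$$
The \emph{level bound} $B(X)$ is the optimum of the following linear program, whose variables are numbers $\mu_0,\dots,\mu_J\ge0$ and matrices $Y_0,\dots,Y_J\ge0$:
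\begin{equation}\label{eq:lp}
\begin{array}{ll}
\text{minimize}&\sum_{j=0}^J j\,\mu_j\\[2pt]
\text{subject to}&Y_0+\dots+Y_J=X,\\
&\text{every line of } Y_j \text{ sums to } \mu_j,\\
&Y_j(e)=0 \text{ whenever } \lev(e)>j .
\end{array}
\end{equation}
\end{definition}

Every feasible solution has $\sum_j\mu_j=1$. Moreover,
\begin{equation}\label{eq:level}
\lev(e)<J\quad\Longrightarrow\quad 2^{-\lev(e)}<2X_e .
\end{equation}

\begin{lemma}\label{lem:lower}
For every doubly stochastic $X$ we have $B(X)\le\OPT(X)$.
\end{lemma}
\begin{IEEEproof}
Take a decomposition of $X$, and let $j_i$ be the largest level of a position used by the $i$-th term. If $e$ is such a position, (\ref{eq:basic}) gives $j_i\le\log(1/X_e)\le\log(1/w_i)$. Put $Y_j=\sum_{i:j_i=j}w_i\Pi_i$ and $\mu_j=\sum_{i:j_i=j}w_i$. This is a feasible solution of (\ref{eq:lp}), and its value is $\sum_iw_ij_i\le H(\w)$.
\end{IEEEproof}

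\section{Approximating $\OPT(X)$}\label{sec:alg}
We now construct a decomposition whose entropy is close to $B(X)$. The pseudocode is given in \textbf{Algorithm~\ref{alg}}, and Section~\ref{sec:informal} explains the idea behind it.

\begin{algorithm}[ht]
\small
{\bf Input:} a doubly stochastic matrix $X$ with $d$ positive entries\\
{\bf Output:} a decomposition of $X$
\begin{algorithmic}[1]
\STATE $J\leftarrow\lceil\log d\rceil$, \ $C\leftarrow4J$
\STATE compute an optimal solution $(\mu_j,Y_j)_{j=0}^J$ of (\ref{eq:lp})
\FOR{$j=0$ {\bf to} $J-1$}
\STATE $u_j\leftarrow2^{-j}/C$, \ $m_j\leftarrow\lfloor(1-4/C)\mu_j/u_j\rfloor$, \ $Z_j\leftarrow0$
\IF{$m_j\ge1$}
\STATE apply Fact~\ref{fact:round} to $(m_j/\mu_j)Y_j$, and let $Z_j$ be the sum of the $m_j$ permutation matrices found
\STATE output each of these matrices with weight $u_j$
\ENDIF
\ENDFOR
\STATE $R\leftarrow X-\sum_{j<J}u_jZ_j$
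\STATE apply Fact~\ref{fact:birk} to $R$ and output the resulting terms
\end{algorithmic}
\caption{A decomposition of almost minimum entropy}
\label{alg}
\end{algorithm}

The analysis rests on Lemmas~\ref{lem:fit} and~\ref{lem:rest}, which are proved in Section~\ref{sec:tech}. They say that $R\ge0$, and that the lines of $R$ have a common sum $\rho$ with $0<\rho\le\mu_J+6/C$.

\begin{theorem}\label{thm:correct}
Algorithm~\ref{alg} runs in polynomial time and outputs a decomposition of $X$.
\end{theorem}
\begin{IEEEproof}
By Lemmas~\ref{lem:fit} and~\ref{lem:rest}, $0\le R\le X$ and the lines of $R$ have the same positive sum. So Fact~\ref{fact:birk} applies, and the terms that are output add up to $X$. The program (\ref{eq:lp}) has polynomial size. Finally, $\sum_{j<J}m_j\le C\,2^{J-1}<Cd$, so all applications of Fact~\ref{fact:round} take polynomial time.
\end{IEEEproof}

\begin{theorem}\label{thm:main}
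The decomposition output by Algorithm~\ref{alg} satisfies
$$H(\w)\le B(X)+\log\lceil\log d\rceil+4.04\le\OPT(X)+\log\log n+6 .$$
\end{theorem}
\begin{IEEEproof}
The terms output in iteration $j$ have total weight $m_ju_j\le\mu_j$, and each has $\log(1/u_j)=j+\log C$. Together, the iterations contribute at most
$$\sum_{j<J}j\mu_j+\log C$$
to the entropy. The last step outputs at most $d$ terms, of total weight $\rho$. By concavity they contribute at most $\rho\log(d/\rho)$. Using $\rho\log(1/\rho)\le0.54$ and Lemma~\ref{lem:rest}, we get
$$\rho\log\frac d\rho\le\rho J+0.54\le J\mu_J+\frac{6J}C+0.54 .$$
Adding the two contributions gives
\begin{equation}\label{eq:tradeoff}
H(\w)\le B(X)+\log C+\frac{6J}C+0.54 .
\end{equation}
Since $C=4J$, the right-hand side equals $B(X)+\log J+4.04$. The second inequality follows from Lemma~\ref{lem:lower} and from $J\le2\log n+1\le3\log n$.
\end{IEEEproof}

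\subsection{The analysis of Algorithm~\ref{alg}: technical lemmas}\label{sec:tech}

\begin{lemma}\label{lem:fit}
We have $\sum_{j<J}u_jZ_j\le X$.
\end{lemma}
\begin{IEEEproof}
Fix a position $e$. If $Y_j(e)=0$, then $Z_j(e)=0$. This settles the cases $X_e=0$ and $\lev(e)=J$. In the remaining case, only the indices $j\ge\lev(e)$ contribute. If $m_j\ge1$, Fact~\ref{fact:round} and the choice of $m_j$ give
$$u_jZ_j(e)\le\frac{u_jm_j}{\mu_j}Y_j(e)+u_j\le\Bigl(1-\frac4C\Bigr)Y_j(e)+u_j .$$
The same bound is trivial if $m_j=0$. Summing over $j\ge\lev(e)$ and using (\ref{eq:level}), we obtain
$$\sum_{j<J}u_jZ_j(e)\le\Bigl(1-\frac4C\Bigr)X_e+\frac{2\cdot2^{-\lev(e)}}C\le X_e .$$
\end{IEEEproof}

\begin{lemma}\label{lem:rest}
All lines of $R$ have the same sum $\rho$, and $4/C\le\rho\le\mu_J+6/C$.
\end{lemma}
\begin{IEEEproof}
Every line sums to $\rho=1-\sum_{j<J}m_ju_j$. By the choice of $m_j$,
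$$(1-4/C)\mu_j-u_j\le m_ju_j\le(1-4/C)\mu_j .$$
The upper bound gives $\rho\ge4/C$. Since $\sum_ju_j\le2/C$, the lower bound gives $\rho\le1-(1-4/C)(1-\mu_J)+2/C\le\mu_J+6/C$.
\end{IEEEproof}

\subsection{An informal description of Algorithm~\ref{alg}}\label{sec:informal}
The linear program divides $X$ into layers. Layer $j$ is meant to be carried by terms of weight about $2^{-j}$, and it occupies only entries that are large enough to hold such a term. It may, however, take a very small share of an entry. Rounding the layer can then put a whole term on that entry, at the expense of the other layers.

The algorithm limits the damage by making its terms $C$ times lighter than the level suggests. On each entry the rounding errors of all layers form a geometric series, whose sum is at most a fraction $4/C$ of the entry. Shrinking all layers by this fraction makes room for the errors. What is left over has no useful structure, and we pay about $\log d$ bits for each unit of its mass. The two costs appear in (\ref{eq:tradeoff}) as $\log C$ and $6J/C$. Section~\ref{sec:hard} shows that, unless $\mathrm P=\mathrm{NP}$, every efficient algorithm faces a similar trade-off.

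\section{Extending the result to other polytopes}\label{sec:tu}
Let $A$ be a totally unimodular matrix and $b\neq0$ an integer vector, and assume that $P=\{x\ge0: Ax=b\}$ is bounded. A decomposition of $x\in P$ is now an expression of $x$ as a convex combination of integer points of $P$. As before, $\OPT(x)$ is the least entropy of its weights.

\begin{theorem}\label{thm:tu}
Given $A$, $b$ and a rational $x\in P$ with $d\ge2$ positive coordinates, one can find in polynomial time a decomposition of $x$ with entropy at most $\OPT(x)+\log\lceil\log d\rceil+4.04$.
\end{theorem}
\begin{IEEEproof}
Define levels as in Definition~\ref{def:lp}, giving level $0$ to the coordinates that exceed $1$. In (\ref{eq:lp}), replace the condition on line sums by $AY_j=\mu_jb$. Since $b\neq0$, we still have $\sum_j\mu_j=1$. Implication (\ref{eq:level}) still holds. So does (\ref{eq:basic}), because a positive coordinate of an integer point is at least $1$. Hence Lemma~\ref{lem:lower} remains true.

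It remains to replace Facts~\ref{fact:round} and~\ref{fact:birk}. We use the Hoffman--Kruskal theorem \cite{Sch}: a polytope $\{z: Az=b',\ 0\le z\le c\}$ with integral $b'$ and $c$ has integral vertices.

For Fact~\ref{fact:round}, let $y\ge0$ satisfy $Ay=mb$. Choose an integer vector $z$ with $Az=mb$ and $0\le z\le\lceil y\rceil$. The polytope $\{v: Av=b,\ 0\le v\le z\}$ contains $z/m$, so it has an integer vertex $v$. Replace $z$ by $z-v$ and $m$ by $m-1$, and repeat. This yields $m$ integer points of $P$ whose sum is at most $\lceil y\rceil$. The construction is that of Baum and Trotter (see \cite{Sch}).

For Fact~\ref{fact:birk}, let $0\le r\le x$ and $Ar=\rho b$ with $\rho>0$. Then $r/\rho$ lies in the face of $P$ on which the zero coordinates of $x$ vanish. This face has dimension at most $d-1$, because $b\ne0$. By the algorithmic form of Carath\'eodory's theorem \cite{Sch}, we can write $r/\rho$ in polynomial time as a convex combination of at most $d$ vertices of $P$. These vertices are integral.

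With these replacements, the proofs of Lemmas~\ref{lem:fit} and~\ref{lem:rest}, of Theorem~\ref{thm:correct} and of the first inequality of Theorem~\ref{thm:main} apply unchanged.
\end{IEEEproof}

Adding slack variables preserves total unimodularity, so the theorem also covers systems of inequalities, with $d$ counting the positive slacks as well. In particular, it applies to the decomposition of a unit flow in an acyclic network into paths, to fixed-size sampling with prescribed inclusion probabilities, and to assignments subject to two laminar families of quotas, which is the setting of \cite{BCKM}.

\section{A nearly matching lower bound}\label{sec:hard}
Let $g(n)=\log\log n-\log\log\log n-12$. Let $H_0(X)$ be the entropy of the first row of $X$, so that $\OPT(X)\ge H_0(X)$.

\begin{theorem}\label{thm:hard}
For every constant $n_0$, it is NP-hard to distinguish the following two cases for a doubly stochastic matrix $X$ of order $n\ge n_0$:
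$$\OPT(X)=H_0(X)\qquad\text{and}\qquad\OPT(X)\ge H_0(X)+g(n)+\tfrac12 .$$
Hence, unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm finds a decomposition of entropy at most $\OPT(X)+g(n)$ for all large $n$.
\end{theorem}

We reduce from Label Cover. An instance consists of a bipartite graph $(U,V,E)$, a set of labels $\{1,\dots,T_x\}$ for each vertex $x$, and, for each edge $e=(u,v)$, a map $\varphi_e$ from the labels of $u$ to those of $v$. A labeling $\lambda$ satisfies $e$ if $\varphi_e(\lambda(u))=\lambda(v)$. The \emph{value} of the instance is the largest fraction of edges satisfied by a labeling. We use the following result of Dinur and Steurer \cite{DS}, which builds on \cite{MR}.

\begin{fact}\label{fact:lc}
For every constant $c>0$, given a Label Cover instance of size $\sigma$, with at most $\sigma$ vertices, at most $\sigma$ edges and at most $\sigma$ labels per vertex, it is NP-hard to distinguish value $1$ from value at most $(\log\sigma)^{-c}$.
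\end{fact}

If the maps are only partial, the labels on which one of them is undefined can be discarded, so we take the maps to be total. We use $c=2$, and we may assume that $\sigma$ exceeds any given constant. Put
$$\ell=\lceil\log\sigma\rceil,\qquad N=2^\ell,\qquad K=\lceil\log\ell\rceil\ge7,\qquad k=K-6,\qquad\theta=1/K .$$
We build a directed multigraph with three kinds of arcs, called \emph{wide}, \emph{thin} and \emph{fine}, and then turn it into a matrix.

\smallskip
\emph{Step 1: ladders.} For each vertex $x\in U\cup V$, with $T=T_x$, create nodes $a_1,\dots,a_{T+1}$ and $b_0,\dots,b_T$. For $\beta=1,\dots,T$, add the wide arcs
$$A^x_\beta=(a_\beta,a_{\beta+1}),\qquad S^x_\beta=(a_\beta,b_\beta),\qquad D^x_\beta=(b_{\beta-1},b_\beta).$$
Arrange these ladders in a sequence, and join the node $b_T$ of each to the node $a_1$ of the next by a wide arc. The \emph{source} is the first $a_1$ and the \emph{sink} is the last $b_T$. The graph is acyclic. A path from source to sink uses exactly one arc $S^x_\beta$ in each ladder, so these paths correspond to the labelings. They have the following property:
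\begin{quote}
$(*)$ For all $x$ and $\beta$, the path of $\lambda$ uses exactly one of $A^x_\beta$, $S^x_\beta$, $D^x_\beta$. This arc is $S^x_\beta$ if and only if $\lambda(x)=\beta$.
\end{quote}

\emph{Step 2: tests.} There is a \emph{test} for each edge $e=(u,v)$ and each label $\alpha$ of $u$. With $\beta=\varphi_e(\alpha)$, it concerns the three arcs $S^u_\alpha$, $A^v_\beta$ and $D^v_\beta$. Subdivide the $i$-th of them with two new consecutive nodes $p_i,q_i$, for $i=1,2,3$, and call $(p_i,q_i)$ a \emph{segment} of the test. Different tests use different nodes, so a ladder arc becomes a path of wide arcs, which we continue to call by the same name. Add a new \emph{test node} $s$ and the six thin arcs $(s,p_i)$ and $(q_i,s)$.

\emph{Step 3: copies and root.} For every arc built so far, add a fine arc in the opposite direction. Take $k$ disjoint copies of the resulting graph and a new node $r$, the \emph{root}. For each copy, add a wide arc from $r$ to its source, a fine arc from its source to its sink, and a wide arc from its sink to $r$. Finally, add two thin loops and four fine loops at $r$.

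Every node now has equal in-degree and out-degree. This common degree is $K$ at the root, $6$ at the test nodes, and at most $3$ at all other nodes.

\emph{Step 4: the matrix.} Every arc carries a total mass $\theta$. For a wide arc $(y,z)$, put $X_{yz}=\theta$. Replace a thin arc $(y,z)$ by $N$ new \emph{inner nodes} $z'$, with $X_{yz'}=X_{z'z}=\theta/N$. Replace a fine arc in the same way by $N^2$ inner nodes, with entries $\theta/N^2$. The other off-diagonal entries are $0$. Choose the diagonal so that the rows sum to $1$. Then $X$ is doubly stochastic, and
\begin{equation}\label{eq:diag}
X_{rr}=0,\qquad X_{ss}=k\theta\ \text{ for test nodes } s,\qquad X_{zz}\ge1-3\theta\ \text{ for all other } z .
\end{equation}
We let $r$ index the first row. This row has $k$ entries $\theta$, $2N$ entries $\theta/N$ and $4N^2$ entries $\theta/N^2$.

\smallskip
The properties of the construction are stated in the next two lemmas, whose proofs are given in Section~\ref{sec:proofs}.

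\begin{lemma}\label{lem:yes}
If the Label Cover instance has value $1$, then $\OPT(X)=H_0(X)$.
\end{lemma}

\begin{lemma}\label{lem:no}
If the Label Cover instance has value less than $1/\ell$, then $\OPT(X)\ge H_0(X)+\log(\ell/K)-8$.
\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:hard}]
Each copy has $O(\sigma^2)$ arcs, and each arc has at most $N^2\le4\sigma^2$ inner nodes. Thus $X$ is built in polynomial time, and $N\le n\le\sigma^5$ for large $\sigma$. It follows that $\ell\ge\frac15\log n$ and $K\le2\log\ell\le2\log\log n$. Therefore
$$\log(\ell/K)-8\ge\log\log n-\log\log\log n-\log10-8\ge g(n)+\tfrac12 .$$
Since $(\log\sigma)^{-2}<1/\ell$ for large $\sigma$, the first claim follows from Fact~\ref{fact:lc} and Lemmas~\ref{lem:yes} and~\ref{lem:no}. An algorithm with error $g(n)$ would distinguish the two cases, because entropies can be evaluated within $0.1$ in polynomial time.
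\end{IEEEproof}

\subsection{The proofs of the two lemmas about the reduction}\label{sec:proofs}
A permutation in the support of $X$ is a family of node-disjoint cycles of the graph obtained in Step 4. The nodes outside these cycles are fixed points.

\begin{IEEEproof}[Proof of Lemma~\ref{lem:yes}]
Let $\lambda$ satisfy all edges. We build a decomposition whose weights are the entries of the first row.

For each of the $k$ copies, take a term of weight $\theta$ with a single cycle. It goes from $r$ to the source of the copy, follows the path of $\lambda$, and returns to $r$.

The path of $\lambda$ uses at most one of the three segments of any test. Indeed, if $\lambda(u)=\alpha$, then $\lambda(v)=\beta$, and by $(*)$ the path avoids both $A^v_\beta$ and $D^v_\beta$. If $\lambda(u)\ne\alpha$, the path avoids $S^u_\alpha$ and uses at most one of the other two arcs. For every test in every copy, choose two unused segments and number them $1$ and $2$.

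For $h\in\{1,2\}$ and $f\in\{1,\dots,N\}$, take a term of weight $\theta/N$ with the following cycles. One cycle goes from $r$ to the $f$-th inner node of the $h$-th thin loop and back. In addition, for every test in every copy, a cycle $s\to p\to q\to s$ goes through the chosen segment $(p,q)$ with number $h$, using the $f$-th inner node of each of its two thin arcs. These cycles are node-disjoint.

Let $Z$ be the weighted sum of these $k+2N$ permutation matrices. Their total weight is $1-4\theta$. Off the diagonal we have $Z\le X$, since each wide arc receives mass at most $\theta$ and each inner node is visited at most once. On the diagonal, $Z_{rr}=0$, $Z_{ss}=k\theta$ at test nodes, and $Z_{zz}\le1-4\theta$ elsewhere. So $Z\le X$ by (\ref{eq:diag}).

The matrix $(N^2/\theta)(X-Z)$ is nonnegative and integral, with line sums $4N^2$. By Fact~\ref{fact:round} it is a sum of $4N^2$ permutation matrices. Giving each of them weight $\theta/N^2$ completes a decomposition of entropy $H_0(X)$.
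\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:no}]
Fix a decomposition, with weights $w_i$ and permutations $\pi_i$. Call a term \emph{fine} if it moves an inner node of a fine arc. Call it \emph{thin} if it is not fine and moves an inner node of a thin arc. Call it \emph{wide} otherwise. By (\ref{eq:basic}), fine terms have weight at most $\theta/N^2$ and thin terms have weight at most $\theta/N$.

No term fixes $r$, and the wide arcs form no cycle that avoids $r$. So a wide term has exactly one nontrivial cycle. This cycle leaves $r$, follows the path of a labeling in one copy, and returns to $r$. Let $W_c\le\theta$ be the total weight of the wide terms that enter copy $c$, and let $W=\sum_cW_c$. Define
$$\delta_1=k\theta-W,\qquad\delta_2=(\text{total weight of the fine terms})-4\theta,\qquad t=\delta_1+\delta_2 .$$
Thus $\delta_1$ is the weight of the terms that map $r$ to a source and are not wide. Likewise, $\delta_2$ is the weight of the fine terms that do not map $r$ into a fine loop. Both are nonnegative, and $W_c\ge\theta-\delta_1$ for every $c$.

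\smallskip
\emph{The excess entropy.} Grouping the terms by the image of $r$ gives
$$H(\w)-H_0(X)=\sum_iw_i\log\frac{X_{r,\pi_i(r)}}{w_i},$$
and every summand is nonnegative by (\ref{eq:basic}). For a term counted in exactly one of $\delta_1$ and $\delta_2$, the logarithm is at least $\log N=\ell$. For a term counted in both, it is at least $2\ell$. Wide terms are counted in neither. Hence
\begin{equation}\label{eq:excess}
H(\w)-H_0(X)\ge\sum_{i\text{ wide}}w_i\log\frac\theta{w_i}+t\ell .
\end{equation}

\emph{What a test enforces.} Fix a copy $c$. For a ladder arc $F$ of this copy, let $L(F)$ be the total weight of the wide terms that traverse it. Consider the test for $e=(u,v)$ and $\alpha$, with test node $s$, and let $\beta=\varphi_e(\alpha)$.

The terms that are not fine have total weight $1-4\theta-\delta_2=(k+2)\theta-\delta_2$. By (\ref{eq:diag}), those among them that fix $s$ have weight at most $k\theta$. So terms of total weight at least $2\theta-\delta_2$ move $s$ and are not fine. Each of them leaves $s$ along a thin arc, hence is thin, and reaches one of the nodes $p_1,p_2,p_3$. It then uses the corresponding segment, which is the only arc out of that node that is not fine. The three segments have total mass $3\theta$, so
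$$L(S^u_\alpha)+L(A^v_\beta)+L(D^v_\beta)\le\theta+\delta_2 .$$
By $(*)$, $L(A^v_\beta)+L(D^v_\beta)=W_c-L(S^v_\beta)$. Since $W_c\ge\theta-\delta_1$, we conclude that
\begin{equation}\label{eq:test}
L\bigl(S^v_{\varphi_e(\alpha)}\bigr)\ge L(S^u_\alpha)-t .
\end{equation}

\emph{All wide terms are light.} Suppose that a wide term has weight at least $t+\theta/\ell$. Let $c$ be its copy and $\lambda$ its labeling. For $v\in V$, define the list
$$\mathcal L_v=\{\beta: L(S^v_\beta)\ge\theta/\ell\}.$$
It has at most $\ell$ elements, because $\sum_\beta L(S^v_\beta)=W_c\le\theta$. For every edge $e=(u,v)$, inequality (\ref{eq:test}) with $\alpha=\lambda(u)$ shows that $\varphi_e(\lambda(u))\in\mathcal L_v$. Keep the labels $\lambda(u)$ on $U$, and give each non-isolated $v\in V$ a uniformly random label from $\mathcal L_v$. Every edge is then satisfied with probability at least $1/\ell$, contrary to the hypothesis. Therefore every wide term has weight less than $t+\theta/\ell$.

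\smallskip
\emph{The trade-off.} If $t\ge1/K$, the right-hand side of (\ref{eq:excess}) is at least $\ell/K\ge\log(\ell/K)$, and we are done. Assume that $t<1/K$. Then $W\ge\omega$, where $\omega=1-7/K\in[0,1]$. Put $z=t\ell+1/K$. Since
$$\frac\theta{t+\theta/\ell}=\frac{\ell}{Kz},$$
every wide term has $\log(\theta/w_i)\ge\max\{0,\log(\ell/(Kz))\}$. By (\ref{eq:excess}),
\begin{align*}
H(\w)-H_0(X)&\ge\omega\log\frac\ell K+(z-\omega\log z)-\frac1K\\
&\ge\Bigl(1-\frac7K\Bigr)\log\frac\ell K-1\ \ge\ \log\frac\ell K-8 .
\end{align*}
Here we used $z\ge\omega\log z$, which holds for all $z>0$, and $\log(\ell/K)\le K$.
\end{IEEEproof}

\appendix[A numerical example]
We run Algorithm~\ref{alg} on
$$X=\begin{pmatrix}0.62&0.28&0.10\\0.28&0.42&0.30\\0.10&0.30&0.60\end{pmatrix}.$$
Here $d=9$, $J=4$ and $C=16$. The entries $0.62$ and $0.60$ have level $0$, the two entries $0.10$ have level $3$, and the others have level $1$. Write $T_{ab}$ for the matrix of the transposition of $a$ and $b$. No permutation uses only entries of level $0$, so $\mu_0=0$. The first row forces $\mu_3+\mu_4\ge0.1$. An optimal solution of (\ref{eq:lp}) is therefore $Y_3=0.1\,T_{13}$ and $Y_1=X-Y_3$, with $\mu_3=0.1$, $\mu_1=0.9$ and $B(X)=1.2$.

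For $j=1$ we have $u_1=1/32$ and $m_1=21$. To two decimal places,
$$\frac{m_1}{\mu_1}Y_1=\begin{pmatrix}14.47&6.53&0\\6.53&7.47&7\\0&7&14\end{pmatrix},\qquad\text{and we may take}\qquad Z_1=\begin{pmatrix}14&7&0\\7&7&7\\0&7&14\end{pmatrix}=7(I+T_{12}+T_{23}).$$
For $j=3$ we have $u_3=1/128$, $m_3=9$ and $Z_3=9\,T_{13}$. What remains is
$$R=0.10125\,I+0.06125\,T_{12}+0.08125\,T_{23}+0.0296875\,T_{13},$$
with $\rho=35/128<6/C$. After merging equal permutations, the decomposition is
$$X=0.32\,I+0.28\,T_{12}+0.30\,T_{23}+0.10\,T_{13},$$
and its entropy is about $1.89$ bits.

\end{document}
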